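# Large-data global solutions and stabilization in a model for thermoacoustics in a thermally softening standard linear solid

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the Neumann problem for
$$\tau u_{ttt}+\alpha u_{tt}=b(\gamma(\Theta)u_{xt})_x+(\gamma(\Theta)u_x)_x,\qquad \Theta_t=D\Theta_{xx}+b\gamma(\Theta)u_{xt}^2$$
in a bounded interval, for which global solutions have been known only for small data. We show that no smallness is needed if the material softens upon heating. Suppose that $\gamma'<0$, that $\inf\gamma>0$, and that $\gamma$ satisfies a mild regularity condition at infinity. Then for all $\alpha\ge0$ and all suitably regular initial data there is a unique global strong solution. If $\alpha b>\tau$, every solution stabilizes exponentially, at a rate independent of the data.

## 1 Introduction

Acoustic waves in a solid of Zener type obey the Moore–Gibson–Thompson equation
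$$\tau u_{ttt}+\alpha u_{tt}=b\gamma u_{xxt}+\gamma u_{xx}.$$
For constant $\gamma$, this equation is exponentially stable precisely when $\alpha b>\tau$ ([8], [5]). If mechanical losses are converted into heat and the stiffness depends on the temperature, one is led ([4]) to the problem
$$\begin{cases}\tau u_{ttt}+\alpha u_{tt}=b(\gamma(\Theta)u_{xt})_x+(\gamma(\Theta)u_x)_x,&x\in\Omega,\ t>0,\\ \Theta_t=D\Theta_{xx}+b\gamma(\Theta)u_{xt}^2,&x\in\Omega,\ t>0,\\ u_x=\Theta_x=0,&x\in\partial\Omega,\ t>0,\\ (u,u_t,u_{tt},\Theta)(\cdot,0)=(u_0,u_{0t},u_{0tt},\Theta_0).\end{cases}\tag{1.1}$$

Claes and Winkler [4] proved local well-posedness; see [6] for a stress-augmented variant. Black and Winkler [2] obtained global existence and exponential stabilization for arbitrary positive $\gamma\in C^2$ and $\alpha b>\tau$. They require $u_{0xx}$, $(u_{0t})_{xx}$, $(u_{0tt})_x$, $\Theta_{0x}$ and $\Theta_{0xx}$ to be small.

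Large data have been treated in the Kelvin–Voigt case $\tau=0$. There, rapidly increasing $\gamma$ can cause blow-up ([12]), while Meyer and Winkler [9] found global solutions for nondecreasing $\gamma$ subject to a differential inequality. The latter result uses the parabolicity of the mechanical equation. For $\tau>0$ that equation is hyperbolic, and (1.1) has no evident conserved energy. To our knowledge, no global result for large data and nonconstant $\gamma$ is available in this case.

**Main results.** We assume that
$$\gamma\in C^2([0,\infty)),\qquad \gamma'<0\ \text{ on }[0,\infty),\qquad \inf\gamma>0,\tag{1.2}$$
and that for some $k\ge0$,
$$\sup_{\xi\ge0}\frac{|\gamma''(\xi)|}{(1+\xi)^{k-1}|\gamma'(\xi)|}<\infty\qquad\text{and}\qquad\int_0^\infty(1+\xi)^{4k}|\gamma'(\xi)|\,d\xi<\infty.\tag{1.3}$$
Write $W_N^{2,p}(\Omega):=\{\varphi\in W^{2,p}(\Omega)\mid\varphi_x=0\text{ on }\partial\Omega\}$. As in [2], the data are to satisfy
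$$\begin{gathered}u_0,u_{0t}\in W^{2,2}_N(\Omega),\qquad u_{0tt}\in W^{1,2}(\Omega),\qquad 0\le\Theta_0\in W_N^{2,\infty}(\Omega),\\ \int_\Omega u_0=\int_\Omega u_{0t}=\int_\Omega u_{0tt}=0.\end{gathered}\tag{1.4}$$

**Theorem 1.1.** *Let $\Omega\subset\mathbb R$ be a bounded open interval, let $D,\tau,b>0$ and $\alpha\ge0$, and assume (1.2) and (1.3).*

*i) For all data fulfilling (1.4), the problem (1.1) has a unique global strong solution. There is $C>0$ such that*
$$\int_\Omega u_{tt}^2+\int_\Omega u_{xt}^2+\|u_x\|_{L^\infty(\Omega)}^2+\|\Theta\|_{L^\infty(\Omega)}\le Ce^{Ct}\qquad\text{for all }t>0.$$

*ii) If $\alpha b>\tau$, there is $\kappa_\star=\kappa_\star(\Omega,D,\tau,\alpha,b,\gamma)>0$ such that for each of these solutions one can find $\Theta_\infty\ge0$ and $C>0$ with*
$$\int_\Omega u_{xx}^2+\int_\Omega u_{xxt}^2+\int_\Omega u_{xtt}^2+\|\Theta-\Theta_\infty\|_{W^{2,\infty}(\Omega)}\le Ce^{-\kappa_\star t}\qquad\text{for all }t>0.$$

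Without any assumption at infinity, the only possible singularities are hotspots.

**Corollary 1.2.** *Let $\gamma\in C^2([0,\infty))$ merely satisfy $\gamma>0$ and $\gamma'<0$. If the temperature of the maximal strong solution is bounded, then this solution is global, and it stabilizes exponentially if $\alpha b>\tau$.*

**Remark.** i) Condition (1.3) restricts only the tail of $\gamma$. On any bounded range of temperatures, $\gamma$ may be an arbitrary positive $C^2$ function with $\gamma'<0$.

ii) Let all parameters below be positive. The choice $k=0$ covers $\gamma_\infty+A(1+\xi)^{-p}$ and the laws $\gamma_\infty\exp\frac{A}{\xi+\xi_0}$ of Arrhenius and Williams–Landel–Ferry type. The choice $k=1$ covers $\gamma_\infty+Ae^{-p\xi}$ and the glass transition profile $\gamma_\infty+A(1-\tanh(\xi-\xi_0))$.

iii) The mean value conditions in (1.4) can be removed by adding to $u$ a solution of $\tau y'''+\alpha y''=0$. We make no claim for nonmonotone $\gamma$, where [2] still applies to small data.

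**Main ideas.** The function $z=bu_t+u$ solves a wave equation ([8]). After normalization, the main source in its energy balance is $-\frac12h\Theta_tf$, where $h=-\gamma'/\gamma>0$ and $f=\Theta_t-\Theta_{xx}\ge0$. Integrating by parts produces the dissipation $h\Theta_t^2$ and a weighted Fisher information. This is in the spirit of the work of Bies and Cieślak [1] on thermoelasticity.

An error of the order $\Theta_x^4$ remains. It is critical under parabolic scaling, and it can be absorbed only on scales on which the temperature is nearly flat. The core of the paper is Lemma 6.1, which bounds this scale from below. Its proof combines a rescaling argument, as in [7], with an $\varepsilon$-regularity statement, as in geometric flows ([11]). Two mechanisms exclude concentration:

- At high temperatures almost no energy is produced. Concentrated energy must then have been present for long, and would have generated too much heat.
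- At bounded temperatures, energy is amplified only multiplicatively, and too slowly to grow from what was available at larger scales (Lemma 5.3).

Finally, an interaction estimate of Glimm–Bony type ([3]) shows that square integrability of $\Theta_t$ suffices to propagate second derivatives.

## 2 Local solutions, normalization and basic properties of the temperature

**Definition 2.1.** A *strong solution* of (1.1) in $\Omega\times(0,T)$ is a pair $(u,\Theta)$ with
$$\begin{gathered}u,u_t\in C^0([0,T);C^1(\overline\Omega))\cap L^\infty_{loc}([0,T);W^{2,2}_N(\Omega)),\\ u_{tt}\in C^0(\overline\Omega\times[0,T))\cap L^\infty_{loc}([0,T);W^{1,2}(\Omega)),\\ 0\le\Theta\in C^{2,1}(\overline\Omega\times(0,T))\cap W^{1,\infty}_{loc}(\overline\Omega\times[0,T)),\end{gathered}$$
which attains the initial data, solves the first equation weakly, and satisfies the second equation and the boundary conditions pointwise.

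**Lemma 2.2** ([4, Theorem 1.1]). *Let $\gamma\in C^2([0,\infty))$ be positive, and assume (1.4). There are $T\in(0,\infty]$ and a unique strong solution in $\Omega\times(0,T)$, with $\Theta\in C^0([0,T);C^1(\overline\Omega))$, such that*
$$T<\infty\quad\Longrightarrow\quad\limsup_{t\nearrow T}\big\{\|u_t\|_{W^{2,2}(\Omega)}+\|u_{tt}\|_{W^{1,2}(\Omega)}+\|\Theta\|_{W^{2,\infty}(\Omega)}\big\}=\infty.\tag{2.1}$$

We fix this solution and assume (1.2) and (1.3). Replacing $t,x,u,\gamma,\alpha$ by $t/b$, $x/\sqrt{bD}$, $\sqrt{\tau/b^3}\,u$, $b^2\gamma/(\tau D)$, $\alpha b/\tau$, we may suppose that $\tau=b=D=1$. Put
$$v:=u_t,\qquad w:=u_{tt},\qquad z:=u+v,\qquad\theta:=1+\Theta,\qquad\beta:=\alpha-1,$$
and regard $\gamma$ as a function of $\theta\in[1,\infty)$. Then
$$z_{tt}+\beta w=(\gamma z_x)_x,\qquad \theta_t-\theta_{xx}=f:=\gamma v_x^2\ge0.\tag{2.2}$$
The condition $\alpha b>\tau$ now reads $\beta>0$. The functions $u,v,w$ have mean zero. By even reflection we extend the solution periodically to all $x\in\mathbb R$.

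The second derivatives of $z$, and also $f_t=\gamma_tv_x^2+2\gamma v_xw_x$, are locally bounded in time with values in $L^2(\Omega)$. Linear parabolic theory therefore gives $\theta_{tt},\theta_{xxt}\in L^2_{loc}(\mathbb R\times(0,T))$. This justifies the integrations by parts below.

We write
$$B_r(x_0):=(x_0-r,x_0+r),\qquad Q_r(x_0,t_0):=B_r(x_0)\times(t_0-r^2,t_0),\qquad \|\cdot\|_p:=\|\cdot\|_{L^p(\Omega)}.$$
The heat kernel on $\mathbb R$ is $G$, and $g^*$ is the Hardy–Littlewood maximal function of $g$. Constants $C$ may depend on $\Omega,\alpha,\gamma$ and the fixed solution, but never on points, times or radii. Let
$$h:=-\gamma'/\gamma>0,\qquad \widehat h(\xi):=\xi^{4k}h(\xi),\qquad L:=\ln\theta.$$
The argument $\theta$ of $\gamma$, $h$, $\widehat h$ and $\lambda$ is usually suppressed.

**Lemma 2.3.** *We have $h(\xi)\le C/\xi$ and $|h'(\xi)|\le C\xi^{k-1}h(\xi)$. Moreover, there is a continuous $\lambda\ge1$ with $\lambda(\xi)\to\infty$ as $\xi\to\infty$ and $\int_1^\infty\lambda\widehat h<\infty$, such that $\psi(\xi):=(\xi/\lambda(\xi))^{1/2}$ satisfies*
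$$(\xi'/\xi)^{1/4}\le\psi(\xi')/\psi(\xi)\le(\xi'/\xi)^{1/2}\qquad\text{for }1\le\xi\le\xi'.\tag{2.3}$$

*Proof.* By (1.3), $h$ varies by a bounded factor on $[\xi,\xi+\xi^{1-k}]$. Hence $\xi^{1-k}\widehat h(\xi)\le C\int_1^\infty\widehat h<\infty$. This gives the bound for $h$, and then that for $h'=h^2-\gamma''/\gamma$.

By dominated convergence, choose $\xi_j\ge4^j$ with $\int_1^\infty\widehat h\min\{1,\sqrt{\xi/\xi_j}\}\,d\xi\le2^{-j}$. Put $\lambda(\xi):=1+\sum_{j\ge1}\min\{1,\sqrt{\xi/\xi_j}\}$. Then $\lambda$ is nondecreasing and $\lambda/\sqrt\xi$ is nonincreasing, which yields (2.3). ∎

An important role will be played by
$$m:=hf+\frac{\lambda\widehat h}{\theta}\theta_x^2\qquad\text{and}\qquad\mathcal M(t):=\int_\Omega m.$$

**Lemma 2.4.** *Let $x_0\in\mathbb R$, $t_0\in(0,T)$ and $\theta_0:=\theta(x_0,t_0)$.*

*a) $\int_0^T\mathcal M\le C$, and $\iint_{Q_r(x_0,t_0)}m\le Cr$ whenever $r^2\le t_0$.*

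*b) With $G=G(x_0-y,t_0-s)$, we have $\int_0^{t_0}\!\int_{\mathbb R}Gf\le\theta_0$ and $\int_0^{t_0}\!\int_{\mathbb R}GL_x^2\le\ln\theta_0$.*

*c) For each $s\in[0,t_0]$ there is $y$ with $|y-x_0|\le\sqrt{t_0-s}$ and $\theta(y,s)\le2\theta_0$.*

*d) $\|\theta_x\|_\infty\le\|\theta_t\|_1$ on $(0,T)$.*

*Proof.* Define $\phi$ by $\phi(1)=0$ and $\phi'(\xi)=\int_\xi^\infty\lambda(s)\widehat h(s)s^{-1}ds$. Then $\phi$ is bounded, and integration over $[\xi,\xi+\xi^{1-k}]$ shows that $\phi'\ge h/C$. Thus
$$m\le C(\phi'f-\phi''\theta_x^2)=C(\partial_t-\partial_x^2)\phi(\theta).$$
Testing with $1$, and with a spatial cutoff at scale $r$, proves a).

Part b) is Duhamel's formula for $\theta$ and for $L$, since $L_t-L_{xx}\ge L_x^2$. Part c) follows from $\theta_0\ge(G(\cdot,t_0-s)*\theta(\cdot,s))(x_0)$ and $\int_{|y|\le\sqrt t}G(y,t)dy>\frac12$. For d), integrate $\theta_{xx}\le\theta_t$ from either endpoint of $\Omega$. ∎

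We shall also use a standard consequence of Duhamel's formula. If $\vartheta_t-\vartheta_{xx}=g$ in $Q_1$, then
$$\|\vartheta\|_{C^{3/4,3/8}(\overline Q_{1/2})}\le C\|\vartheta\|_{L^\infty(Q_1)}+C\sup_t\|g(\cdot,t)\|_{L^1(B_1)}.\tag{2.4}$$

## 3 Elementary testing procedures

The mechanical energy density
$$E:=\tfrac12\big\{z_t^2+v^2+\gamma z_x^2+(2\gamma(1)-\gamma)u_x^2\big\}$$
is comparable to $w^2+v^2+v_x^2+u_x^2$. In particular, $f\le CE$. We set
$$\mathcal E:=\int_\Omega\big(E+\tfrac14h\theta_x^2\big),\qquad\mathcal D:=\int_\Omega h\theta_t^2,\qquad\mathcal P:=\int_\Omega\theta^{2k-2}h\theta_x^4,\qquad U:=\|u_x\|_\infty^2,$$
$$W(t):=\sup_{s\le t}\big\{\|\theta(\cdot,s)\|_\infty+\mathcal E(s)+U(s)\big\}\ge1.$$

**Lemma 3.1.** *Almost everywhere we have*
$$\big|E_t-(\gamma z_xz_t)_x+\tfrac12h\theta_tf-\gamma_tu_xv_x\big|\le CE\tag{3.1}$$
*and*
$$\big(E+\tfrac14h\theta_x^2\big)_t+\tfrac38h\theta_t^2\le\big(\gamma z_xz_t+\tfrac12h\theta_t\theta_x\big)_x+C\big(\theta^{2k-2}h\theta_x^4+u_x^2m+E\big).\tag{3.2}$$

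*Proof.* By (2.2) and $z_x^2-u_x^2=v_x^2+2u_xv_x$, the expression inside the modulus in (3.1) equals $-\beta wz_t+vw+(2\gamma(1)-\gamma)u_xv_x$. Next,
$$h\theta_tf=h\theta_t^2+\tfrac12(h\theta_x^2)_t-(h\theta_t\theta_x)_x+\tfrac12h'\theta_t\theta_x^2.$$
By Lemma 2.3 and Young's inequality,
$$\tfrac14|h'\theta_t|\theta_x^2+|\gamma_tu_xv_x|\le\tfrac18h\theta_t^2+C\theta^{2k-2}h\theta_x^4+Cu_x^2hf.$$
This yields (3.2). ∎

The next lemma reduces all energy estimates to the control of $\mathcal P$.

**Lemma 3.2.** *There is $\kappa=\kappa(\Omega,\alpha,\gamma)\le\frac12$, positive if $\beta>0$, with the following property. For each $\nu\le\kappa$, the function $Z_\nu(t):=\sup_{s\le t}e^{\nu s}(\mathcal E+U)(s)$ satisfies*
$$Z_\nu(t)+\int_0^te^{\nu s}\big(\mathcal D+(\kappa-\nu)\mathcal E\big)ds\le C+C\int_0^t\big(\mathcal MZ_\nu+e^{\nu s}\mathcal P\big)ds\qquad\text{for all }t<T,\tag{3.3}$$
*with $C$ depending also on $\nu$.*

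*Proof.* The function $\sqrt h\,\theta_x$ vanishes on $\partial\Omega$, and
$$(\sqrt h\,\theta_x)_x+\sqrt h f=\sqrt h\,\theta_t+\frac{h'}{2\sqrt h}\theta_x^2.$$
Integrating from either endpoint and using $f\ge0$, we find that
$$\|\sqrt h\,\theta_x\|_\infty+\int_\Omega\sqrt hf\le C(\mathcal D+\mathcal P)^{1/2}.\tag{3.4}$$
Since $h^2\le Ch/\theta$, we also have
$$\int_\Omega|\gamma_x|\le C\mathcal M^{1/2}.\tag{3.5}$$

*Step 1.* We construct a functional $Y$, comparable to $\mathcal E$, such that
$$Y'+\kappa Y+\tfrac14\mathcal D\le C(\mathcal P+\mathcal MU).\tag{3.6}$$
If $\beta\le0$, then by (3.2) we may take $Y=\mathcal E$ and some $\kappa<0$.

Let $\beta>0$. By the minimum principle for $\theta$, the locally Lipschitz function $\overline\gamma(t):=\max_x\gamma(\theta(x,t))$ is nonincreasing. By (3.5), the integral $I:=\int_\Omega(\overline\gamma-\gamma)u_xv_x$ satisfies $|I|\le C(\mathcal MU)^{1/2}\|v_x\|_2$. Put
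$$Y_0:=\tfrac12\int_\Omega\big\{z_t^2+\beta v^2+\gamma z_x^2+(\overline\gamma-\gamma)u_x^2+\tfrac12h\theta_x^2\big\}.$$
The computation in Lemma 3.1, together with $z_t=w+v$, gives
$$Y_0'+\beta\int_\Omega w^2+\tfrac38\mathcal D\le I+C(\mathcal P+\mathcal MU).$$
Let $\gamma_\infty:=\inf\gamma$. Testing (2.2) with $v$ and with $u$, and using Poincaré's inequality, we obtain
$$\frac d{dt}\Big\{\int_\Omega z_tv+\frac{\overline\gamma}2\int_\Omega u_x^2\Big\}\le-\frac{\gamma_\infty}2\int_\Omega v_x^2+C\int_\Omega w^2+I,$$
$$\frac d{dt}\int_\Omega z_tu\le-\frac{\gamma_\infty}2\int_\Omega u_x^2+C\int_\Omega(w^2+v_x^2).$$
Let $Y$ be $Y_0$ plus $\delta$ times the first of these functionals and $\delta'$ times the second. Choose first $\delta$ and then $\delta'$ small. Then $Y$ is comparable to $\mathcal E$, and
$$Y'+\tfrac1C\int_\Omega E+\tfrac38\mathcal D\le C(\mathcal P+\mathcal MU).$$
By (3.4), this implies (3.6) for some $\kappa\in(0,\frac12]$. All constants in this step depend only on $\Omega,\alpha,\gamma$.

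*Step 2.* We bound $U$ by a classical sideways energy estimate. From $u_{xt}+u_x=z_x$ we get
$$u_x^2(x,t)\le e^{-t}u_{0x}^2(x)+CJ(x),\qquad J:=\tfrac12\int_0^te^{-(t-s)}(z_t^2+\gamma z_x^2)\,ds.$$
According to (2.2),
$$\tfrac12(z_t^2+\gamma z_x^2)_x=(z_tz_x)_t+\beta wz_x-\tfrac12\gamma_xz_x^2.$$
By (3.4) and (3.5),
$$\int_\Omega|\gamma_x|z_x^2\le2\int_\Omega h|\theta_x|f+2U\int_\Omega|\gamma_x|\le C(\mathcal D+\mathcal P+\mathcal M^{1/2}U).$$
Now use $\|J\|_\infty\le C\|J\|_1+\|J_x\|_1$ and integrate by parts in time. This gives
$$U(t)\le Ce^{-t}+C\mathcal E(t)+C\int_0^te^{-(t-s)}\big(\mathcal E+\mathcal D+\mathcal P+\mathcal M^{1/2}U\big)ds.$$
Multiply by $e^{\nu t}$ and recall that $\nu\le\frac12$. The last summand then contributes at most $CZ_\nu(t)^{1/2}(\int_0^t\mathcal MZ_\nu)^{1/2}$. The terms containing $\mathcal E$ and $\mathcal D$ are bounded by integrating (3.6) against $e^{\nu s}$. Young's inequality now yields (3.3). ∎

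## 4 A conditional local energy estimate

**Definition 4.1.** We call $\theta$ *$r$-flat at $(y,t)$* if
$$|L(x,t)-L(x',t)|\le(|x-x'|/r)^{1/2}\qquad\text{for all }x,x'\in B_r(y).$$

Clearly, $r$-flatness implies $r'$-flatness for $r'<r$. Below, a *scale function* is a function $\varrho$ which is either a positive constant or a positive constant multiple of $\psi(\theta)$. Under flatness, the critical term can be absorbed.

**Lemma 4.2.** *For each $\varepsilon>0$ there is $C_\varepsilon$ with the following property. Let $t\in(0,T)$ and $\chi\in C_0^1(\mathbb R)$, let $\varrho$ be a scale function, and let $\theta$ be $\varrho(y,t)$-flat at $(y,t)$ for all $y\in\operatorname{supp}\chi$. Then at time $t$,*
$$\int\chi^4\theta^{2k-2}h\theta_x^4\le\varepsilon\int\chi^4h\theta_t^2+C_\varepsilon\int(\chi^4\varrho^{-2}+\chi^2\chi_x^2)\widehat h\theta_x^2.$$

*Proof.* For small $\eta>0$ let $\delta(y):=\eta\,\theta(y)^{-2k}\varrho(y)$. If $y\in\operatorname{supp}\chi$, flatness gives
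$$|\theta-\theta(y)|\le2\sqrt\eta\,\theta(y)^{1-k}\qquad\text{on }B_{\delta(y)}(y).$$
By Lemma 2.3, the functions $\theta,h,\varrho,\delta$ differ on this interval from their values at $y$ by at most a factor $2$.

Vitali's lemma provides $y_j\in\operatorname{supp}\chi$ such that, with $\delta_j:=\delta(y_j)$, the intervals $B_{\delta_j/10}(y_j)$ are disjoint and the $B_{\delta_j/2}(y_j)$ cover $\operatorname{supp}\chi$. Any two of the intervals $B^j:=B_{\delta_j}(y_j)$ that meet have comparable lengths. Hence the $B^j$ have bounded overlap.

Take $\chi_j\in C_0^\infty(B^j;[0,1])$ with $\chi_j=1$ on $B_{\delta_j/2}(y_j)$ and $|\chi_j'|\le C/\delta_j$. With $\zeta:=\chi\chi_j$ and $\overline\theta:=\sup_{B^j}\theta$, an integration by parts shows that
$$\int\zeta^4\theta_x^4=\int(\overline\theta-\theta)\big(3\zeta^4\theta_x^2\theta_{xx}+4\zeta^3\zeta_x\theta_x^3\big).$$
Here $\theta_{xx}\le|\theta_t|$. The Cauchy–Schwarz inequality thus gives
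$$\int\zeta^4\theta_x^4\le C\eta\,\theta(y_j)^{2-2k}\int(\zeta^4\theta_t^2+\zeta^2\zeta_x^2\theta_x^2).$$
Multiply by $\theta(y_j)^{2k-2}h(\theta(y_j))$, sum over $j$, and take $\eta$ small. ∎

From now on let $t_\star:=\frac14\min\{1,T\}$ and $M:=25$. Put $\mu_0:=t_\star/(M^2+3)$, and fix $r_\star>0$ with $r_\star^2\le\mu_0$ and $8\sqrt{\gamma(1)}\,r_\star\le1$. In the next two lemmata, $x_0\in\mathbb R$, $t_0\in[t_\star,T)$ and $r\in(0,r_\star]$ are arbitrary. Intervals and cylinders are centered at $x_0$ and $(x_0,t_0)$, and we write
$$A_r:=B_{Mr}\times(t_0-M^2r^2,\,t_0-r^2).$$

**Lemma 4.3.** *Let $\varrho$ be a scale function such that $\theta$ is $\varrho$-flat at each point of $\overline Q_{2r}$. Then*
$$\begin{aligned}\sup_{t_0-r^2\le t\le t_0}\int_{B_r}E+\iint_{Q_r}h\theta_t^2\le{}&\frac C{r^2}\int_{t_0-4r^2}^{t_0-r^2}\!\int_{B_{2r}}E\\&+C\iint_{Q_{2r}}(r^{-2}+\varrho^{-2})\widehat h\theta_x^2+CrW(t_0).\end{aligned}$$

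*Proof.* Let $c_+:=\sqrt{\gamma(1)}$. Let $\chi_0$ be smooth and nonincreasing, equal to $1$ on $(-\infty,\frac32]$ and to $0$ on $[2,\infty)$. Put
$$\chi(x,t):=\chi_0\Big(\frac{|x-x_0|+c_+(t-t_0+4r^2)}r\Big).$$
For $t\in[t_0-4r^2,t_0]$ we have $\chi=1$ on $B_r$, $\chi=0$ outside $B_{2r}$, and $\chi_t+c_+|\chi_x|\le0$.

Multiply (3.2) by $\chi^4$. Since $|\gamma z_xz_t|\le c_+E$, the mechanical flux is compensated by the term containing $\chi_t$. The thermal flux is estimated by Young's inequality, and the quartic term by Lemma 4.2. We obtain
$$\frac d{dt}\int\chi^4\big(E+\tfrac14h\theta_x^2\big)+\tfrac18\int\chi^4h\theta_t^2\le C\int\chi^4E+C\int_{B_{2r}}\big\{(r^{-2}+\varrho^{-2})\widehat h\theta_x^2+W(t_0)m\big\}.$$
Apply Gronwall's lemma from a time $s\in(t_0-4r^2,t_0-r^2)$, average over $s$, and use Lemma 2.4 a). ∎

The temperature records only the strain rate. To bound the kinetic energy by it as well, we need a weak form of equipartition. The argument is a space-time version of the Nečas inequality.

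**Lemma 4.4.** *Let $\theta_0:=\theta(x_0,t_0)$ and*
$$\mathcal I_r:=\int_0^{t_0-r^2}\!\!\int_{\mathbb R}\Big(\frac{r^2}{t_0-s}\Big)^{1/4}G(x_0-y,t_0-s)f(y,s)\,dy\,ds.$$
*Then*
$$\frac1r\iint_{A_r}E\le C\mathcal I_r+Cr^{1/2}\theta_0+Cr^2W(t_0)\le C\theta_0+Cr^2W(t_0).$$

*Proof.* *Step 1.* We claim that for all $y$ and $s$,
$$u_x^2(y,s)\le C+C\int_{(s-2)_+}^sf(y,\cdot)+C\int_{(s-2)_+}^{(s-1)_+}\!\!\int_\Omega f.\tag{4.1}$$
For $s\le2$ this follows from $u_{xt}=v_x$. For $s>2$, let $\varphi\ge0$ be a translate of a fixed smooth function of integral one, supported in $(s-2,s-1)$. Integrate $v_{tt}+\alpha v_t=(\gamma(v_x+u_x))_x$ from the left endpoint $x_l$ of $\Omega$ to $y\in\Omega$, and test with $\varphi$:
$$\int\varphi\,\gamma(v_x+u_x)(y,s')\,ds'=\int\!\!\int_{x_l}^y(\varphi''-\alpha\varphi')v\,dx\,ds'.$$
Inserting $u_x(y,s')=u_x(y,s)-\int_{s'}^sv_x$, and using $\gamma\ge\inf\gamma$ and Poincaré's inequality, we obtain (4.1).

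For $\mu\in[r^2,\mu_0]$ let
$$R_\mu:=B_{(M+1)\sqrt\mu}\times(t_0-(M^2+2)\mu,\,t_0-\mu),\qquad I(\mu):=\iint_{R_\mu}Gf,$$
where $G=G(x_0-y,t_0-s)$. On $R_\mu$ we have $G\ge\mu^{-1/2}/C$. When (4.1) is integrated over a time slice of $R_\mu$, we have $G\ge1/C$ on all the regions of integration that occur, provided that $\Omega$ is replaced by a period containing $x_0$. By Lemma 2.4 b), the integral of $u_x^2$ over each such slice is therefore at most $C\theta_0$. Hence $g:=|v_x|+|u_x|$ satisfies
$$\|g\|_{L^2(R_\mu)}^2\le C\mu^{1/2}I(\mu)+C\mu\theta_0.\tag{4.2}$$

*Step 2.* Put $p:=z_t+\beta v$, $q:=z_x+\beta u_x$ and $\sigma:=\gamma z_x$. Then
$$p_t=\sigma_x,\qquad p_x=q_t,\qquad|q|+|\sigma|\le Cg.$$
Fix $\omega\in C_0^\infty((-1,1)\times(1,2))$ of integral one. For any kernel $K$ write $K_\mu(x,t):=\mu^{-2}K(x/\mu,t/\mu)$. Since $-\mu\partial_\mu\omega_\mu=((x\omega)_x+(t\omega)_t)_\mu$, these relations give
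$$p=\omega_{\mu_0}*p+\int_0^{\mu_0}\big\{(x\omega_t)_\mu*q+(t\omega_x)_\mu*\sigma\big\}\frac{d\mu}\mu\qquad\text{on }A_r.$$
We estimate the right side in three parts.

- The first term is bounded pointwise by $CW(t_0)^{1/2}$.
- The integral over $\mu<r^2$ involves only values on $R_{r^2}$. Both kernels have mean zero, so $\int_0^\infty|\widehat K(\mu\xi)|\frac{d\mu}\mu\le C$ for each of them. By Plancherel's theorem, this part has $L^2(A_r)$ norm at most $C\|g\|_{L^2(R_{r^2})}$.
- For $\mu\ge r^2$, use Young's convolution inequality in $x$ and the Cauchy–Schwarz inequality in $t$. The $L^2(A_r)$ norm of the expression in braces is then at most $C(r^2/\mu)^{1/2}\|g\|_{L^2(R_\mu)}$.

Together with (4.2), this yields
$$\frac1r\iint_{A_r}p^2\le Cr^2W(t_0)+CI(r^2)+C\Big(\int_{r^2}^{\mu_0}\Big(\frac{r^2}\mu\Big)^{1/4}I(\mu)^{1/2}\frac{d\mu}\mu\Big)^2+Cr(1+\ln^2r)\theta_0.$$
By the Cauchy–Schwarz inequality and Fubini's theorem, the second and third terms are at most $C\mathcal I_r$. Finally, $E\le C(p^2+g^2+W(t_0))$ and $\mathcal I_r\le\theta_0$. ∎

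## 5 Flatness and energy amplification in regions of small temperature gradient

We first show that flatness improves itself.

**Lemma 5.1.** *There is $\delta\in(0,\frac12)$ with the following property. Let $t_0\in[t_\star,T)$, $r\le r_\star$ and $r^2W(t_0)\le1$, and let $\theta$ be $r$-flat at each point of $\overline Q_{2r}(x_0,t_0)$. Then the $C^{3/4,3/8}(\overline Q_\delta)$ seminorm of $L(x_0+r\,\cdot,t_0+r^2\cdot)$ is at most $C$.*

*Proof.* Let $\theta_0:=\theta(x_0,t_0)$. Lemma 2.4 c) and flatness imply $\theta\le C\theta_0$ on $Q_{2r}$. Since $\widehat h\theta_x^2\le\theta m$, Lemma 2.4 a) gives $\iint_{Q_{2r}}\widehat h\theta_x^2\le Cr\theta_0$. Lemma 4.3 with $\varrho=r$ and Lemma 4.4 now show that $r\int_{B_r}f\le C\theta_0$ on $[t_0-r^2,t_0]$.

By (2.4), the function $\theta(x_0+r\,\cdot,t_0+r^2\cdot)/\theta_0$ is bounded in $C^{3/4,3/8}(\overline Q_{1/2})$. It equals $1$ at the origin, and hence exceeds $\frac12$ on some fixed $\overline Q_\delta$. ∎

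**Lemma 5.2.** *There is $\varepsilon_0>0$ with the following property. If $t_0\in[2t_\star,T)$, $r^2W(t_0)\le\varepsilon_0$ and*
$$\iint_{Q_{20r}(x_0,t_0)}L_x^2\le\varepsilon_0r,$$
*then $\theta$ is $r$-flat at each point of $\overline Q_{2r}(x_0,t_0)$.*

*Proof.* Let $g_1(x)$ and $g_2(t)$ be the integrals of $L_x^2\mathbf 1_{Q_{20r}}$ with respect to $t$ and to $x$, respectively. By the weak $(1,1)$ inequality, there are
$$x_1\in(x_0-20r,x_0-10r),\qquad x_2\in(x_0+10r,x_0+20r),\qquad t_1\in(t_0-400r^2,t_0-100r^2)$$
such that $g_1^*(x_i)\le C\varepsilon_0$ and $g_2^*(t_1)\le C\varepsilon_0/r$. On $R:=[x_1,x_2]\times[t_1,t_0]$ let
$$d(x,t):=\min\{x-x_1,\ x_2-x,\ \sqrt{t-t_1}\}\le20r.$$
Whichever term attains the minimum, these choices ensure that
$$\iint_{Q_d(x,t)}L_x^2\le C\varepsilon_0d,\qquad\text{where }d=d(x,t).\tag{5.1}$$

Consider
$$N(x,t):=(d/4)^{1/2}\,[L(\cdot,t)]_{C^{1/2}(\overline B_{d/4}(x))}.$$
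This function is continuous on $R$ and vanishes on its parabolic boundary. Since $d\ge8r$ on $\overline Q_{2r}$, it suffices to show that $N<1$ on $R$.

Otherwise, take a point $(x,t)$ with $N(x,t)=1$ and $t$ minimal, and let $d=d(x,t)$. On $\overline Q_{d/2}(x,t)$ we have $d(\cdot)\ge d/2$ and $N\le1$, so $\theta$ is $\frac d8$-flat there. If $\varepsilon_0$ is small, Lemma 5.1 applies with radius $d/8$ at every $(y,t)$ with $y\in\overline B_{d/4}(x)$.

Rescale parabolically so that $d=1$. Then $L$ has bounded $C^{3/4,3/8}$ seminorm on $\overline B_{1/4}(x)\times[t-\delta^2/64,t]$. By (5.1), there is $s\in(t-\sqrt{\varepsilon_0},t)$ with $\int_{B_1(x)}L_x^2(\cdot,s)\le C\sqrt{\varepsilon_0}$. Consequently,
$$\operatorname{osc}_{B_{1/4}(x)}L(\cdot,t)\le C\varepsilon_0^{1/4}+C\varepsilon_0^{3/16}.$$
Interpolation with the $C^{3/4}$ bound gives $N(x,t)\le C\varepsilon_0^{1/16}$. This is a contradiction for small $\varepsilon_0$. ∎

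The error terms in Lemma 4.3 are additive. That lemma therefore does not exclude that a heat front creates energy in a region which contained almost none. The following multiplicative estimate does.

**Lemma 5.3.** *For each $K\ge1$ there is $C=C(K)$ with the following property. Let $r\le1$, $16r^2<t_0<T$, $t_2\in[t_0-4r^2,t_0]$ and $\mu>0$. Suppose that on $R:=B_{2r}(x_0)\times(t_0-16r^2,t_2)$,*
$$\theta\le K,\qquad\sup_t\,r\!\int_{B_{2r}}E\le K,\qquad r\iint_R\theta_t^2+\frac1r\iint_R\theta_x^2\le\mu^2.$$
*Then for all $t\in[t_0-4r^2,t_2]$,*
$$r\int_{B_r}E(\cdot,t)\le e^{C(\mu+\mu^2)}\Big\{\sup_{t_0-16r^2\le s\le t_0-4r^2}r\!\int_{B_{2r}}E(\cdot,s)+C(1+\mu)\,rW(t_0)^{1/2}\Big\}.$$

*Proof.* Pass to the variables $(x-x_0)/r$ and $(t-t_0)/r^2$, and replace $E,f$ by $r^2E,r^2f$. The equation $\theta_t-\theta_{xx}=f$ is preserved. With $\varepsilon:=rW(t_0)^{1/2}\ge r$, (3.1) becomes
$$E_t\le j_x-\tfrac12h\theta_tf+C\varepsilon\big(E+|\theta_t|E^{1/2}\big),\qquad\text{where }|j|\le C\varepsilon E.\tag{5.2}$$

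Choose $x_1\in(-2,-1)$ and $x_2\in(1,2)$ such that
$$\int(\theta_t^2+\theta_x^2)(x_i,t)\,dt\le C\mu^2\qquad\text{and}\qquad\int E(x_i,t)\,dt\le C.$$
Let $J:=(x_1,x_2)$ and $g(t):=\|\theta_t\|_{L^2(J)}+\sum_i|\theta_x(x_i,t)|$, so that $\int g^2\le C\mu^2$. Since $f\ge0$ and $\int_Jf=\int_J\theta_t-[\theta_x]_{x_1}^{x_2}$, we have
$$\|\theta_{xx}\|_{L^1(J)}+\|\theta_x\|_{L^\infty(J)}\le Cg.$$
Choose $t_1\in(-16,-4)$ with $g(t_1)\le C\mu$.

On $J\times(t_1,t_2)$ write $\theta=\theta^b+\vartheta$, where $\theta^b$ solves the heat equation and agrees with $\theta$ on the parabolic boundary. Then $\theta_t^b$ is the bounded caloric function with initial values $\theta_{xx}(\cdot,t_1)$ and lateral values $g_i:=\theta_t(x_i,\cdot)$. We extend the $g_i$ by zero.

The Poisson kernel of $J$ is dominated by that of a half-line, which satisfies
$$\tfrac xsG(x,s)\le Cx^{-2}(1+s/x^2)^{-3/2}.$$
The lateral values therefore contribute at most $C(g_1^*+g_2^*)(t)$ to $|\theta^b_t(x,t)|$. Thus
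$$\|\theta_t^b\|_{L^\infty(J)}\le C\mu(t-t_1)^{-1/2}+C(g_1^*+g_2^*),\qquad\|\theta_t^b\|_{L^1(J)}\le C\mu+C(g_1^*+g_2^*).$$
Since $\vartheta$ vanishes at $x_1$ and $x_2$, we also have $\|\vartheta_x\|_{L^\infty(J)}\le\|\theta_{xx}\|_{L^1(J)}+\|\theta_t^b\|_{L^1(J)}$. By the maximal theorem in $L^2$,
$$a:=\|\theta_t^b\|_{L^\infty(J)}+\|\theta_x\|_{L^\infty(J)}^2+\|\vartheta_x\|_{L^\infty(J)}^2\qquad\text{satisfies}\qquad\int_{t_1}^{t_2}a\le C(\mu+\mu^2).$$

Now $f=\vartheta_t-\vartheta_{xx}$, and $\vartheta_t=0$ on $\partial J$. Hence
$$\int_Jhf\vartheta_t=\int_Jh\vartheta_t^2+\frac12\frac d{dt}\int_Jh\vartheta_x^2-\frac12\int_Jh'(\theta^b_t+\vartheta_t)\vartheta_x^2+\int_Jh'\theta_x\vartheta_x\vartheta_t.$$
As $\theta\le K$, we have $1/C\le h\le C$ and $|h'|\le C$. So (5.2) and Young's inequality show that $y:=\int_J(E+\frac14h\vartheta_x^2)$ satisfies
$$y'\le Cay+C\varepsilon\big(1+g+E(x_1,\cdot)+E(x_2,\cdot)\big).$$
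Since $\vartheta(\cdot,t_1)=0$, Gronwall's lemma gives the claim. ∎

## 6 A lower bound for the scale of flatness

Let $V(t)$ be the least number $V\ge1$ such that $\theta$ is $\psi(\theta(y,s))/V$-flat at all $(y,s)\in\mathbb R\times[0,t]$. It is finite for $t<T$, because $\theta$ and $\theta_x$ are bounded on $\mathbb R\times[0,t]$.

**Lemma 6.1.** *There is $K\ge1$ such that $V(t)^2\le KW(t)$ for all $t\in[0,T)$.*

*Proof.* Suppose instead that $V_n:=V(t_n')$ and $W_n:=W(t_n')$ satisfy $W_n/V_n^2\to0$ for some $t_n'<T$. Then $V_n\to\infty$. By minimality of $V_n$, there are $x_n$ and $t_n\le t_n'$ such that, with
$$\theta_n:=\theta(x_n,t_n),\qquad\rho_n:=\psi(\theta_n)/V_n,$$
$$\theta\ \text{ is not }2\rho_n\text{-flat at }(x_n,t_n).\tag{6.1}$$
Since $V(3t_\star)<\infty$, we have $t_n\ge3t_\star$ for large $n$. Moreover, $\rho_n^2\le\theta_n/V_n^2\le W_n/V_n^2\to0$.

Below, intervals, cylinders and the sets $A_r$ are centered at $x_n$ and $(x_n,t_n)$ unless another center is indicated. For fixed $R\ge1$ we write $r:=R\rho_n$ and take $n$ large.

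*Step 1: Bounds on the rescaled solutions.* At each time $s\le t_n$,
$$\psi(\theta(x,s))\le2\psi(\theta(y,s))+V_n|x-y|\qquad\text{for all }x,y\in\mathbb R.$$
Indeed, either $\psi(\theta(x,s))\le V_n|x-y|$, or flatness at $(x,s)$ and (2.3) apply. Taking $y$ from Lemma 2.4 c), we obtain
$$\psi\big(\theta(x_n+\rho_nx,\,t_n+\rho_n^2t)\big)\le(4+|x|+|t|^{1/2})\,\psi(\theta_n)\qquad\text{for }t\le0.\tag{6.2}$$
By (2.3), this implies
$$\widetilde\theta_n(x,t):=\theta_n^{-1}\theta(x_n+\rho_nx,\,t_n+\rho_n^2t)\le(4+|x|+|t|^{1/2})^4.\tag{6.3}$$

We apply Lemma 4.3 with $\varrho:=\psi(\theta)/V_n$. By (6.2), $\varrho\le8r$ on $Q_{2r}$. Also $\varrho^{-2}\widehat h\theta_x^2\le V_n^2m$. Lemma 2.4 a) thus bounds the middle term in Lemma 4.3 by $CV_n^2r$. Using Lemma 4.4 and $\rho_n^2V_n^2=\theta_n/\lambda(\theta_n)$, we arrive at
$$\frac{\rho_n}{\theta_n}\Big\{\sup_{t_n-r^2\le t\le t_n}\int_{B_r}E+\iint_{Q_r}h\theta_t^2\Big\}\le\frac CR+\frac{CR}{\lambda(\theta_n)}+\frac{CRW_n}{V_n^2},\tag{6.4}$$
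with $C$ independent of $R$.

We next show that along a subsequence,
$$\frac{\rho_n}{\theta_n}\sup_{t_n-r^2\le t\le t_n}\int_{B_r}E\to0\qquad\text{for each }R\ge1.\tag{6.5}$$
We may assume that either $\theta_n\to\infty$ or $(\theta_n)$ is bounded.

*Step 2: High temperatures.* If $\theta_n\to\infty$, then by (6.4) the upper limit of the expression in (6.5) is at most $C/R$. As this expression is nondecreasing in $R$, (6.5) follows.

*Step 3: Bounded temperatures.* Let $(\theta_n)$ be bounded, so that $\rho_n^2W_n\to0$. For $R\in\{1,2,4,\dots\}$ put
$$\varepsilon_{n,R}:=\frac1r\iint_{A_r}(E+L_x^2).$$
On $A_r$ we have $G(x_n-y,t_n-s)\ge1/(Cr)$, and these sets have bounded overlap. Hence Lemma 2.4 b) and Lemma 4.4 show that for every $R_1$,
$$\limsup_{n\to\infty}\sum_{R\le R_1}\varepsilon_{n,R}\le C,$$
with $C$ independent of $R_1$. Passing to a diagonal subsequence, we may assume that $\varepsilon_{n,R}\to\varepsilon_R$ for each $R$. Then $\sum_R\varepsilon_R<\infty$, and in particular $\varepsilon_R\to0$ as $R\to\infty$.

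Let $R$ be so large that $\varepsilon_R<\varepsilon_0$. For
$$(y,s)\in\overline B_{2r}\times[t_n-16r^2,t_n-r^2]$$
we have $Q_{20r}(y,s)\subset A_r$. By Lemma 5.2, $\theta$ is therefore $r$-flat throughout $\overline B_{4r}\times[t_n-20r^2,t_n-r^2]$. By Lemma 2.4 c), $\theta\le C$ on this set, with $C$ independent of $R$.

Now apply Lemma 4.3 with $\varrho=r$ at these points $(y,s)$. It follows that the hypotheses of Lemma 5.3 hold for
$$t_0=t_n,\qquad t_2=t_n-r^2,\qquad\mu^2=C(\varepsilon_{n,R}+r^2W_n),$$
with $K$ independent of $R$. Define
$$a(R):=\limsup_{n\to\infty}\ \sup_{t_n-4r^2\le t\le t_n-r^2}\rho_n\int_{B_r}E.$$
Since $rW_n^{1/2}\to0$, we obtain for all large dyadic $R$ that
$$a(R)\le\frac CR\qquad\text{and}\qquad a(R)\le e^{C(\sqrt{\varepsilon_R}+\varepsilon_R)}a(2R)\le\tfrac32\,a(2R).$$
Iteration gives $a(R)\le C(\frac34)^j/R$ for every $j$. Thus $a(R)=0$ for all large dyadic $R$.

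Finally, fix such an $R$ and apply Lemma 5.3 with $t_2=t_0=t_n$. Its hypotheses hold with $K$ and $\mu$ depending on $R$ but not on $n$. This follows from (6.3), from (6.4) with $4R$ in place of $R$, and from Lemma 2.4 a). As $a(2R)=0$, we obtain (6.5).

*Step 4: Conclusion.* By (6.5), $(\partial_t-\partial_x^2)\widetilde\theta_n\to0$ in $L^\infty((-R^2,0);L^1(-R,R))$ for each $R$. By (6.3) and (2.4), a subsequence of $(\widetilde\theta_n)$ converges in $C^{1/2,1/4}_{loc}(\mathbb R\times(-\infty,0])$. Its limit $\widetilde\theta$ is a nonnegative ancient solution of the heat equation. It has polynomial growth and satisfies $\widetilde\theta(0,0)=1$.

Positive ancient solutions of size $e^{o(|x|+|t|^{1/2})}$ are constant ([10]). Applied to $1+\widetilde\theta$, this shows that $\widetilde\theta\equiv1$. Hence $\ln\widetilde\theta_n(\cdot,0)\to0$ in $C^{1/2}([-2,2])$, which contradicts (6.1). ∎

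## 7 Closing the loop. Global energy estimates

**Lemma 7.1.** *There is $\nu\le0$, with $\nu=0$ if $\beta>0$, such that*
$$W(t)\le Ce^{-\nu t}\quad\text{for all }t<T\qquad\text{and}\qquad\int_0^Te^{\nu s}\mathcal D\,ds<\infty.\tag{7.1}$$
*If $\beta>0$, then moreover*
$$\mathcal E(t)+U(t)\le Ce^{-\kappa t}\quad\text{for all }t<T\qquad\text{and}\qquad\int_0^Te^{\kappa s}\|\theta_t\|_2^2\,ds<\infty.\tag{7.2}$$

*Proof.* By Lemma 6.1, Lemma 4.2 applies at each time $t$ with $\varrho=\psi(\theta)/(KW(t))^{1/2}$. Take a fixed cutoff $\chi$ which equals $1$ on $\Omega$. We have
$$\varrho^{-2}\widehat h\theta_x^2\le KWm\qquad\text{and}\qquad\widehat h\theta_x^2\le Wm.$$
By periodicity, it follows that for every $\varepsilon>0$,
$$\mathcal P\le\varepsilon\mathcal D+C_\varepsilon W\mathcal M.\tag{7.3}$$

Choose $\nu\le0$ with $\nu<\kappa$, taking $\nu=0$ if $\beta>0$. Let
$$\Phi(t):=Z_\nu(t)+\int_0^te^{\nu s}(\mathcal D+\mathcal E)\,ds.$$
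The $L^1$–$L^\infty$ estimate for the Neumann heat semigroup gives
$$\|\theta(\cdot,t)\|_\infty\le C+C\int_0^t\big(1+(t-s)^{-1/2}\big)\mathcal E(s)\,ds.$$
Hence $e^{\nu t}W(t)\le C(1+\Phi(t))$. Inserting (7.3), with small $\varepsilon$, into (3.3), we obtain
$$\Phi(t)\le C+C\int_0^t\mathcal M\,(1+\Phi)\,ds.$$
Since $\mathcal M\in L^1(0,T)$, Gronwall's lemma proves (7.1).

If $\beta>0$, then $\theta$ is bounded. By Lemma 2.4 d), $\mathcal P\le C\|\theta_x\|_\infty^2\mathcal E\le C\mathcal D\mathcal E$. With $\nu=\kappa$, the right side of (3.3) is therefore at most $C+C\int_0^t(\mathcal M+\mathcal D)Z_\kappa$. As $\mathcal M+\mathcal D\in L^1(0,T)$, (7.2) follows. ∎

## 8 Estimates for second derivatives. Conclusion

In this section, integrals and norms refer to the circle $\mathbb T:=\mathbb R/2|\Omega|\mathbb Z$. Let $c:=\sqrt\gamma$ and $\ell:=\frac14\ln\gamma$, and put
$$p_0:=z_t,\qquad q_0:=z_x,\qquad p_1:=z_{xt},\qquad q_1:=\gamma^{-1}(\gamma z_x)_x=z_{xx}+4\ell_xz_x.$$
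For $j\in\{0,1\}$ we then have $p_{jt}=(\gamma q_j)_x+F_j$ and $q_{jt}=p_{jx}+H_j$, where
$$F_0=-\beta w,\qquad H_0=0,\qquad F_1=-\beta(p_1-v_x),\qquad H_1=4\ell_xp_1+4\ell_{xt}z_x.$$
The Riemann invariants $R_j:=(p_j+cq_j)/\sqrt c$ and $S_j:=(p_j-cq_j)/\sqrt c$ satisfy
$$\begin{aligned}R_{jt}-(cR_j)_x&=-(\ell_t+c\ell_x)S_j+(F_j+cH_j)/\sqrt c,\\ S_{jt}+(cS_j)_x&=-(\ell_t-c\ell_x)R_j+(F_j-cH_j)/\sqrt c.\end{aligned}$$
For $t>0$ the speed $c$ is $C^1$, and the right sides are locally in $L^2$. By Friedrichs' lemma, $R_j,S_j\in C^0((0,T);L^2)$, and
$$\begin{aligned}(R_j^2)_t-(cR_j^2)_x&=c_xR_j^2-2(\ell_t+c\ell_x)R_jS_j+2R_j(F_j+cH_j)/\sqrt c,\\(S_j^2)_t+(cS_j^2)_x&=-c_xS_j^2-2(\ell_t-c\ell_x)R_jS_j+2S_j(F_j-cH_j)/\sqrt c.\end{aligned}\tag{8.1}$$
The point is that $\ell_t$ multiplies only the product of two waves travelling in opposite directions.

**Lemma 8.1.** *Let $I\subset(0,T)$ be a compact interval with $|I|\le1$. Let $P,N\in C^0(I;L^1)$ be nonnegative, with $P_t-(cP)_x=F$ and $N_t+(cN)_x=H$, where $F,H\in L^1(\mathbb T\times I)$. Write $\overline P:=\sup_I\|P\|_1$ and $\overline N:=\sup_I\|N\|_1$. Then*
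$$\int_I\!\int PN\le C\big(\overline P\,\overline N+\overline P\|H\|_{L^1(\mathbb T\times I)}+\overline N\|F\|_{L^1(\mathbb T\times I)}\big).$$

*Proof.* Let $(\omega_n)$ be standard mollifiers on $\mathbb T$, and let $K_n$ satisfy $K_n'=\omega_n-|\mathbb T|^{-1}$ and $|K_n|\le1$. Then
$$\begin{aligned}\frac d{dt}\iint K_n(y-x)N(x)P(y)={}&-\iint K_n'(y-x)\big(c(x)+c(y)\big)N(x)P(y)\\&+\iint K_n(y-x)\big(H(x)P(y)+N(x)F(y)\big).\end{aligned}$$
Integrate over $I$, use $1/C\le c\le C$, and let $n\to\infty$ by Fatou's lemma. ∎

Let $y(t):=\int(R_1^2+S_1^2)$.

**Lemma 8.2.** *For each $K\ge1$ there are $\varepsilon_1\in(0,1)$ and $C>0$ with the following property. Let $I=[t_0,t_1]\subset(0,T)$, and put*
$$X:=\|\theta_t\|_{L^2(\mathbb T\times I)},\qquad A^2:=\sup_I(\mathcal E+U),\qquad\Lambda_0:=1+\|\theta_t(\cdot,t_0)\|_2^2+y(t_0)^{1/2}.$$
*If $W(t_1)\le K$ and $X+|I|^{1/2}\le\varepsilon_1$, then for all $t\in I$,*
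$$y(t)^{1/2}+\|\theta_t(\cdot,t)\|_2^2\le C\Lambda_0\tag{8.2}$$
*and*
$$\Big|y(t)-y(t_0)+\beta\int_{t_0}^ty\Big|\le C(X+A^{1/2})\Lambda_0^2.\tag{8.3}$$

*Proof.* Let $\Sigma_j$ be the sum of the $L^1(\mathbb T\times I)$ norms of the right sides in (8.1). Write $|\!|\!|\cdot|\!|\!|$ for the norm of $L^2(\mathbb T\times I)$. By Lemma 2.4 d), $\int_I\|\theta_x\|_\infty\le CX$.

From (8.1) and Lemma 8.1 we obtain
$$\Sigma_0\le C+C|\!|\!|R_0S_0|\!|\!|\qquad\text{and}\qquad|\!|\!|R_0S_0|\!|\!|^2\le C(1+\Sigma_0).$$
Hence $\Sigma_0\le C$. Now let
$$\Lambda:=1+\|\theta_t(\cdot,t_0)\|_2^2+(y(t_0)+\Sigma_1)^{1/2}<\infty.$$
Then $y\le\Lambda^2$ on $I$, and Lemma 8.1 gives
$$|\!|\!|R_1S_1|\!|\!|\le C\Lambda^2,\qquad|\!|\!|R_0S_1|\!|\!|+|\!|\!|R_1S_0|\!|\!|\le C\Lambda.\tag{8.4}$$
Since $\gamma z_x$ vanishes on $\partial\Omega$ and has derivative $\gamma q_1$, we also have
$$\|z_x\|_\infty^2\le CA\Lambda\qquad\text{and}\qquad\|v_x\|_\infty^2\le C\Lambda.$$

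Next we use the identity $2\gamma q_0p_1=(\gamma p_0q_0)_x+\frac\gamma2(R_0S_1-R_1S_0)$. Together with $w_x=p_1-v_x$ and $v_x=q_0-u_x$, it yields
$$f_t=(\gamma p_0q_0)_x+\tfrac\gamma2(R_0S_1-R_1S_0)-2\gamma u_xp_1+(\gamma_t-2\gamma)v_x^2.$$
Test $\theta_{tt}-\theta_{xxt}=f_t$ with $\theta_t$, and integrate by parts in the first term. As $\|\gamma p_0q_0\|_2^2\le C\Lambda$, (8.4) shows that
$$\sup_I\|\theta_t\|_2^2+|\!|\!|\theta_{xt}|\!|\!|^2\le C\Lambda.\tag{8.5}$$
Since $|\ell_{xt}|\le C(|\theta_{xt}|+|\theta_x\theta_t|)$, it follows that $\int_I\|\ell_{xt}\|_2\le C(|I|^{1/2}\Lambda^{1/2}+X^2)$. Therefore
$$\int_I\|H_1\|_2\le C\big(X+A^{1/2}|I|^{1/2}\big)\Lambda,\qquad\int_I\|F_1\|_2\le C|I|\Lambda.\tag{8.6}$$

Inserting (8.4) and (8.6) into (8.1), we find that $\Sigma_1\le C(X+|I|^{1/2})\Lambda^2$. For small $\varepsilon_1$ this gives $\Lambda\le\Lambda_0+\Lambda/2$. Thus $\Lambda\le2\Lambda_0$, and (8.2) follows from (8.5).

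To prove (8.3), add the equations in (8.1) and use $2p_1/\sqrt c=R_1+S_1$. The same estimates give
$$\Big|y(t)-y(t_0)+\beta\int_{t_0}^ty+2\beta\int_{t_0}^t\!\int R_1S_1\Big|\le C(X+A^{1/2})\Lambda^2.$$
Furthermore, $R_1S_1=(p_1^2-\gamma q_1^2)/c$, and
$$\frac d{dt}\int\frac{q_0p_1}c=\int R_1S_1+\int\frac{q_0}c\big(F_1-2\ell_tp_1+6\gamma\ell_xq_1\big).$$
Since $\|q_0\|_2\le CA$ and $\|q_0\|_\infty^2\le CA\Lambda$, we obtain $|\int_{t_0}^t\!\int R_1S_1|\le CA^{1/2}\Lambda^2$. This proves (8.3). ∎

*Proof of Theorem 1.1.* We first record some elementary relations. By Lemma 2.4 d),
$$\|z_{xx}\|_2^2+\|z_{xt}\|_2^2\le Cy+C\|\theta_t\|_2^2\,\mathcal E,\qquad u_{xxt}+u_{xx}=z_{xx},\qquad w_x=z_{xt}-v_x.\tag{8.7}$$
Moreover,
$$\|f\|_\infty\le C\|v_{xx}\|_2^2,\qquad\|f_t\|_2\le C\|v_{xx}\|_2^2\|\theta_t\|_2+C\|v_{xx}\|_2\|w_x\|_2.\tag{8.8}$$
For $0<s<t\le s+2$, the heat semigroup estimates give
$$\|\theta_t(\cdot,t)\|_\infty\le C(t-s)^{-1/4}\|\theta_t(\cdot,s)\|_2+C\sup_{(s,t)}\|f_t\|_2.\tag{8.9}$$

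i) Suppose that $T<\infty$. By (7.1), $W$ is bounded and $\theta_t\in L^2(\mathbb T\times(0,T))$. For $t_0$ close to $T$, Lemma 8.2 therefore applies on $[t_0,t_1]$ for every $t_1<T$. So $y$ and $\|\theta_t\|_2$ remain bounded as $t\nearrow T$.

By (8.7), the same holds for $\|u_{xx}\|_2$, $\|v_{xx}\|_2$ and $\|w_x\|_2$. By (8.8) and (8.9), it also holds for $\|\theta_t\|_\infty$ and for $\|\theta_{xx}\|_\infty=\|\theta_t-f\|_\infty$. This contradicts (2.1). Hence $T=\infty$, and the growth bound is (7.1). Uniqueness is part of Lemma 2.2.

ii) Let $\beta>0$. Then $W\le K$ on $(0,\infty)$ for some $K$. Take $\varepsilon_1$ from Lemma 8.2, and let $\delta:=\varepsilon_1^2/12$. By (7.2), for all large $j$ there is $t_j\in[2j\delta,(2j+1)\delta]$ with $\|\theta_t(\cdot,t_j)\|_2\le1$. Lemma 8.2 applies on $[t_j,t_{j+1}]$, with $X+A^{1/2}\le Ce^{-\kappa t_j/4}$.

Solving the linear integral relation (8.3), we obtain
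$$y(t)\le e^{-\beta(t-t_j)}y(t_j)+Ce^{-\kappa t_j/4}\big(1+y(t_j)\big)\qquad\text{for }t\in[t_j,t_{j+1}].$$
Let $\kappa_\star:=\min\{\beta,\kappa/8\}$ and $y_j:=e^{\kappa_\star t_j}y(t_j)$. Then
$$1+y_{j+1}\le\big(1+Ce^{-\kappa t_j/8}\big)(1+y_j).$$
So $(y_j)$ is bounded. Hence $y(t)\le Ce^{-\kappa_\star t}$ for large $t$, and $\|\theta_t\|_2$ is bounded by (8.2). As $\kappa_\star<1$, (8.7) and (7.2) give
$$\|u_{xx}\|_2^2+\|v_{xx}\|_2^2+\|w_x\|_2^2\le Ce^{-\kappa_\star t}.$$

By (7.2), for large $t$ there is $s\in(t-2,t-1)$ with $\|\theta_t(\cdot,s)\|_2^2\le Ce^{-\kappa t}$. Then (8.8) and (8.9) show that $\|\theta_{xx}\|_\infty\le Ce^{-\kappa_\star t}$. Finally,
$$0\le\frac d{dt}\int_\Omega\theta=\int_\Omega f\le Ce^{-\kappa t},$$
so the mean of $\Theta$ converges at this rate to some $\Theta_\infty\ge0$. Together with the Neumann condition, this proves the asserted decay for large $t$. On bounded time intervals, all the norms in question are bounded by Definition 2.1. Returning to the original variables completes the proof. ∎

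*Proof of Corollary 1.2.* Suppose that $\Theta\le K$. Let $\zeta$ be smooth with values in $[0,1]$, equal to $1$ on $[0,K]$ and to $0$ on $[K+1,\infty)$. Fix $\delta\in(0,\gamma(K+1))$, and define $\widetilde\gamma$ by
$$\widetilde\gamma(0)=\gamma(0),\qquad\widetilde\gamma'=\zeta\gamma'-\delta(1-\zeta)e^{-\xi}.$$
Then $\widetilde\gamma=\gamma$ on $[0,K]$, and $\widetilde\gamma$ satisfies (1.2) and (1.3) with $k=1$. By uniqueness, $(u,\Theta)$ coincides on $[0,T)$ with the global solution that Theorem 1.1 provides for $\widetilde\gamma$. Hence (2.1) forces $T=\infty$, and Theorem 1.1 ii) applies if $\alpha b>\tau$. ∎

## References

[1] P. M. Bies, T. Cieślak: Global-in-time regular unique solutions with positive temperature to the 1d thermoelasticity. arXiv:2303.12522.

[2] T. Black, M. Winkler: Global solutions and large time stabilization in a model for thermoacoustics in a standard linear solid. arXiv:2602.12171.

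[3] J.-M. Bony: Solutions globales bornées pour les modèles discrets de l'équation de Boltzmann, en dimension 1 d'espace. Journées Équations aux Dérivées Partielles (1987).

[4] L. Claes, M. Winkler: Local strong solutions in a quasilinear Moore-Gibson-Thompson type model for thermoviscoelastic evolution in a standard linear solid. arXiv:2602.04005.

[5] F. Dell'Oro, V. Pata: On the Moore–Gibson–Thompson equation and its relation to linear viscoelasticity. Appl. Math. Optim. 76 (2017), 641–655.

[6] T. Fricke: Well-posedness of a stress-augmented Moore-Gibson-Thompson-type model for thermoviscoelastic evolution in a standard linear solid. arXiv:2610.31134.

[7] B. Gidas, J. Spruck: A priori bounds for positive solutions of nonlinear elliptic equations. Comm. Partial Differential Equations 6 (1981), 883–901.

[8] B. Kaltenbacher, I. Lasiecka, R. Marchand: Wellposedness and exponential decay rates for the Moore–Gibson–Thompson equation arising in high intensity ultrasound. Control Cybernet. 40 (2011), 971–988.

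[9] F. Meyer, M. Winkler: Large-data global solutions to a quasilinear model for viscous acoustic wave propagation in a non-isothermal setting. arXiv:2602.04001.

[10] Ph. Souplet, Q. S. Zhang: Sharp gradient estimate and Yau's Liouville theorem for the heat equation on noncompact manifolds. Bull. London Math. Soc. 38 (2006), 1045–1053.

[11] M. Struwe: On the evolution of harmonic maps in higher dimensions. J. Differential Geom. 28 (1988), 485–502.

[12] M. Winkler: Hotspot formation driven by temperature-dependent coefficients in one-dimensional thermoviscoelasticity. arXiv:2602.03997.
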